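\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}
\title{On the Capacity-Equivocation Region of the Gaussian MIMO Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter sends independent messages to $m$ receivers over a Gaussian MIMO
broadcast channel, and an external eavesdropper may learn about them at a rate
of at most $L$. The capacity region is known for $L=0$. We determine it for
positive $L$, without assuming degradedness, in two cases. For two receivers and
arbitrary channel matrices, we obtain it for every $L\le L_0$, where $L_0$ is
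the smaller of the two single-user gaps between capacity and secrecy capacity.
For any number of receivers, we obtain it for every $L$, provided that there is
no transmit direction in which the eavesdropper is stronger than two receivers.
In both cases, secret dirty-paper coding with one additional unprotected layer
is optimal. The converse enhances all receivers but one, and compares the
remaining receiver with the eavesdropper along a path of noise covariances.
Finally, we show that the extension to all channels and all $L$ is false. With
two single-antenna receivers, lattice codes can outperform every layered
Gaussian scheme, at leakage rates arbitrarily close to $L_0$.
\end{abstract}

\section{Introduction}
Multiple antennas allow a transmitter both to serve several users and to hide
their data from a listener. These two uses compete for the same spatial
dimensions. This paper asks how much rate the users gain when the secrecy
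requirement is relaxed by a prescribed amount.

The trade-off between rate and equivocation goes back to Wyner \cite{wyner} for
the degraded wire-tap channel, and to Csisz\'ar and K\"orner \cite{ck} for the
general one. For the Gaussian MIMO channel with a single receiver, it was
evaluated by Liu, Liu, Poor and Shamai \cite{llps} and, with a common message,
by Ekrem and Ulukus \cite{eu-single}.

For several receivers, the two ends of the trade-off are known. Without secrecy,
Weingarten, Steinberg and Shamai \cite{wss} proved the optimality of dirty-paper
coding by introducing channel enhancement. Under perfect secrecy, Bagherikaram,
Motahari and Khandani \cite{bmk} characterized the two-receiver region by Secret
Dirty-Paper Coding (SDPC), and Ekrem and Ulukus \cite{eu-secrecy} independently
did so for any number of receivers. The closest work between the two ends is
\cite{eu-public}, where each of two receivers has a public and a confidential
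message. It gives partially matching bounds for degraded channels, and only an
inner bound for non-degraded ones.

Here we extend the main theorem of \cite{bmk}, and its $m$-receiver form in
\cite{eu-secrecy}, to a positive leakage rate $L$. The main result is
Theorem~\ref{main}. For two receivers it holds for every channel, up to an
explicit threshold $L_0$. For $m$ receivers it gives the whole trade-off between
the rates and the joint equivocation, as long as at most one receiver is weaker
than the eavesdropper in each direction. That receiver may change with the
direction. One would like to remove both restrictions, but Theorem~\ref{fail}
shows that layered Gaussian coding is then no longer optimal, and that $L_0$
cannot be replaced by $L_0+\delta$ for any fixed $\delta>0$. We do not determine
the region in the remaining cases.

The coding scheme combines known ingredients: SDPC, the use of dummy indices to
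carry data \cite{eu-public}, and the unprotected outer layer of the
single-receiver scheme \cite{llps,eu-single}. The contribution is the converse.
It uses enhancement \cite{wss} and the integration of Fisher information, as in
\cite{lv,eu-secrecy,xc}. Unlike the enhanced channel of \cite{bmk,eu-secrecy},
ours is not degraded, so we integrate between noise covariances that are not
ordered. The path is a continuous analogue of conditioning on the past of one
output and the future of another, as in the factorizations of Geng and Nair
\cite{gn}. The counterexample uses the idea of He and Yener \cite{hy} that a sum
of lattice codewords reveals little beyond their sum modulo a coarse lattice.

Section II sets up the model and Section III gives the coding scheme. Section IV
proves the converse for aligned channels, and Section V deduces the main result.
Section VI contains the counterexample, and Section VII concludes.

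\section{Preliminaries}
The Secure Gaussian MIMO Broadcast Channel (SGMBC) with $m\ge2$ receivers is
\[
y_k=H_kx+n_k\quad(k=1,\dots,m),\qquad z=H_zx+n_z,
\]
where
\begin{itemize}
\item $x\in\mathbb{R}^t$ is the input, and a block of $n$ inputs must satisfy
$\frac1n\sum_{i=1}^n\Ex[x(i)x(i)^T]\preceq S$ for a given $S\succeq0$;
\item $H_1,\dots,H_m,H_z$ are arbitrary real matrices with $t$ columns, known to
all terminals;
\item the noises are zero-mean Gaussian with covariances
$N_1,\dots,N_m,N_z\succ0$, independent over time and of everything at the
transmitter.
\end{itemize}
As in \cite{bmk}, the channel is \emph{aligned} (an SAMBC) if all gain matrices
are the identity. Logarithms are natural, $|A|$ is the determinant of $A$, and
$\ip AB=\operatorname{tr}(AB)$. For $k\in\{1,\dots,m,z\}$ we put
\[
Q_k=H_k^TN_k^{-1}H_k,\qquad g_k(K)=\tfrac12\log|I+KQ_k|.
\]
The messages $W=(W_1,\dots,W_m)$ are independent and uniform, the encoder may be
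stochastic, and receiver $k$ decodes $W_k$ from its output block $Y_k^n$.

\begin{defi}
A nonnegative tuple $(R,L)=(R_1,\dots,R_m,L)$ is achievable if there is a
sequence of codes whose rates tend to $R$, whose error probability tends to
zero, and for which $\limsup\frac1nI(W;Z^n)\le L$. The closure of the set of
achievable tuples is denoted by $\cC(S)$.
\end{defi}

The last condition says that the joint equivocation rate $\frac1nH(W|Z^n)$ is
asymptotically at least $\sum_kR_k-L$. Thus $\cC(S)$ is the
capacity-equivocation region for the joint equivocation, and its slice $L=0$ is
the secrecy capacity region. It is convex by time-sharing.

\begin{defi}
The eavesdropper is \emph{pairwise dominated} if, for all receivers $i\ne j$,
\begin{equation}\label{dom}
v^TQ_zv\le\max\{v^TQ_iv,\;v^TQ_jv\}\qquad\text{for every }v\in\mathbb{R}^t.
\end{equation}
The \emph{leakage threshold} of the channel is
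\begin{equation}\label{L0}
L_0=\min_{1\le k\le m}\Big\{g_k(S)-\max_{0\preceq K\preceq S}\big[g_k(K)-g_z(K)\big]\Big\}.
\end{equation}
\end{defi}

The expression in braces is the capacity of receiver $k$ minus its secrecy
capacity. Condition \eqref{dom} holds whenever
$Q_z\preceq\theta Q_i+(1-\theta)Q_j$ for some $\theta\in[0,1]$. It does not
require any terminal to be degraded with respect to another, as the example
$Q_1=\operatorname{diag}(1,0)$, $Q_2=\operatorname{diag}(0,1)$, $Q_z=\frac12I$
shows.

\section{Layered Secret Dirty-Paper Coding and Achievability Proof}
A \emph{layered scheme} consists of a chain
$0=K_0\preceq K_1\preceq\dots\preceq K_q\preceq S$, an owner
$o(j)\in\{1,\dots,m\}$ for each layer $j$, and an integer $0\le p\le q$. Layers
$j\le p$ are \emph{protected}, and the others are \emph{open}. Write
$B_j=K_j-K_{j-1}$ and $\Delta_j\phi=\phi(K_j)-\phi(K_{j-1})$, and let
\[
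c_j=\Delta_jg_{o(j)},\qquad e_j=\Delta_jg_z,\qquad s_j=c_j-e_j.
\]
Layer $j$ carries data at a rate $r_j\in[0,c_j]$. It is \emph{active} if
$r_j>0$ and \emph{idle} otherwise. An idle protected layer serves as artificial
noise.

\begin{defi}
The layered Gaussian region $\cG(S)$ is the closed convex hull, over all layered
schemes and rates, of the tuples satisfying
\begin{equation}\label{G}
R_k=\sum_{j:\,o(j)=k}r_j,\qquad
L\ge\sum_{j\le p\text{ active}}[r_j-s_j]^++\sum_{j>p}r_j.
\end{equation}
\end{defi}

Our capacity results need only one protected layer per receiver and one open
layer. For a permutation $\pi$ of the receivers, take $p=m$, $q=m+1$,
$K_{m+1}=S$, $o(k)=\pi(k)$ for $k\le m$, and $o(m+1)=\pi(m)$. Put $\bar c_k=c_k$
for $k<m$, and $\bar c_m=c_m+c_{m+1}$.

\begin{defi}
The region $\cR(S)$ is the closed convex hull, over all $\pi$ and all
$0\preceq K_1\preceq\dots\preceq K_m\preceq S$, of the tuples satisfying
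\begin{equation}\label{R}
0\le R_{\pi(k)}\le\bar c_k\quad(k=1,\dots,m),\qquad
L\ge\sum_{k=1}^m\big[R_{\pi(k)}-s_k\big]^+.
\end{equation}
\end{defi}

The $\bar c_k$ are the ordinary dirty-paper rates, and the $s_k$ are the SDPC
rates.

\begin{thm}\label{ach}
For every SGMBC, $\cR(S)\subseteq\cG(S)\subseteq\cC(S)$.
\end{thm}
\begin{IEEEproof}
For the first inclusion, take $r_k=R_{\pi(k)}$ for $k<m$,
$r_m=\min\{R_{\pi(m)},c_m\}$ and $r_{m+1}=R_{\pi(m)}-r_m$. Since $s_m\le c_m$, we
have $[r_m-s_m]^++r_{m+1}=[R_{\pi(m)}-s_m]^+$.

For the second, let $u_j\sim\mathcal N(0,B_j)$ be independent, let
$x=\sum_ju_j$, and let
\[
v_j=u_j+B_jH^T(HK_jH^T+N)^{-1}H\sum_{i>j}u_i,\qquad (H,N)=(H_{o(j)},N_{o(j)}).
\]
The tuples $v_{>j}$ and $u_{>j}$ determine each other, and $b_j=I(v_j;v_{>j})$ is
finite. Together with the vector dirty-paper identity \cite{costa,yc}, this
gives
\begin{equation}\label{dpc}
I(v_j;y_{o(j)})-b_j=c_j,\qquad I(v_j;z|v_{>j})=e_j.
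\end{equation}
We apply the usual discretization \cite{ek}. Quantize the $v_j$, and replace $x$
by its conditional mean given the quantized variables, multiplied by a factor
slightly less than one. The quantities in \eqref{dpc} change by an arbitrarily
small amount, and $\Ex[xx^T]\preceq\gamma S$ for some $\gamma<1$. Outputs are
finely quantized in typicality tests. It therefore suffices to treat
finite-valued $v_j$, with $c_j,e_j$ defined by \eqref{dpc} and with
$r_j\le c_j-3\epsilon$ in the active layers, for arbitrarily small $\epsilon>0$.

1) \emph{Codebook Generation}: The dummy rate $d_j$ is
$\min\{e_j,c_j-3\epsilon-r_j\}$ in an active protected layer, $e_j$ in an idle
protected layer, and $0$ in an open layer. Draw independent i.i.d.\ codewords
$v_j^n(w,d,l)$, whose three indices have rates $r_j$, $d_j$ and $b_j+\epsilon$.

2) \emph{Encoding}: Split each message among the layers of its receiver. For
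$j=q,\dots,1$, set $w$ to the data of layer $j$ and draw $d=D_j$ uniformly. Take
the least $l$ for which the codeword is jointly typical with those already
chosen, or $l=1$ if there is none. The typicality tolerances increase at each
step and remain small compared with $\epsilon$. The input is computed symbol by
symbol from the chosen codewords.

3) \emph{Decoding}: For each active layer $j$, receiver $o(j)$ finds the unique
$w$ such that some $v_j^n(w,d,l)$ is jointly typical with its output.

4) \emph{Error Probability Analysis}: By the covering lemma \cite{ek}, encoding
succeeds with probability tending to one. The inputs are bounded and lie in the
range of $S$, so this also gives the covariance constraint for large $n$.
Codewords with a wrong $w$ are independent of the output, and
$r_j+d_j+b_j+\epsilon\le I(v_j;y_{o(j)})-2\epsilon$. Decoding therefore succeeds
by the packing lemma.

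5) \emph{Equivocation Calculation}: This is carried out in Appendix A.
\end{IEEEproof}

\section{The Converse for the SAMBC}
In this section the channel is aligned, so that $Q_k=N_k^{-1}$, and $S\succ0$. We
bound $\sum_k\mu_kR_k-\nu L$ for the following weights.

\begin{defi}
Weights $0<\mu_1\le\dots\le\mu_m$ and $\nu>0$ are \emph{admissible} if
$\nu\ge\mu_{m-1}$, or if \eqref{dom} holds for $(i,j)=(m-1,m)$.
\end{defi}

Put $\nu_k=\min\{\mu_k,\nu\}$ and $a_k=\mu_k-\nu_k$. The increments
$\delta_k=\nu_{k+1}-\nu_k$ and $\gamma_k=a_{k+1}-a_k$ are nonnegative, and
\begin{equation}\label{inc}
\mu_{k+1}=\mu_k+\delta_k+\gamma_k.
\end{equation}
With $\pi$ the identity, let $K_1,\dots,K_m$ be a chain that maximizes
\begin{equation}\label{Psi}
\Psi=\sum_{k=1}^m(a_k\bar c_k+\nu_ks_k)=\sum_{k=1}^m(\mu_kc_k-\nu_ke_k)+a_mc_{m+1}.
\end{equation}
Write $\Gamma_k(N)=(K_k+N)^{-1}$. The constraints $B_k\succeq0$, $1\le k\le m+1$,
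are affine and strictly feasible. The KKT conditions therefore give matrices
$M_k\succeq0$ with $M_kB_k=0$ and
\begin{align}
\mu_k\Gamma_k(N_k)+\delta_k\Gamma_k(N_z)-\mu_{k+1}\Gamma_k(N_{k+1})&=M_{k+1}-M_k
\qquad(1\le k<m),\label{kkt1}\\
\nu_m\big[\Gamma_m(N_m)-\Gamma_m(N_z)\big]&=M_{m+1}-M_m.\label{kkt2}
\end{align}

\subsection{The Enhanced Channel}
We leave both the eavesdropper and receiver $m$ unchanged. Enhancing receiver
$m$ could increase the rate of its open layer.

\begin{thm}\label{enh}
For admissible weights, there are matrices $N_1',\dots,N_m'$ with $N_m'=N_m$ and
the following properties.
\begin{enumerate}
\item Enhancement: $N_k'\preceq N_k$, and
$0\prec N_1'\preceq\dots\preceq N_{m-1}'\preceq N_z$.
\item Rate preservation:
$c_k=\frac12\log\big(|K_k+N_k'|/|K_{k-1}+N_k'|\big)$ and $s_k\ge0$ for $k\le m$.
\item Balance:
\begin{align}
\mu_k\Gamma_k(N_k')+\delta_k\Gamma_k(N_z)-\mu_{k+1}\Gamma_k(N_{k+1}')
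&=\begin{cases}0,&1\le k\le m-2,\\ M_m,&k=m-1,\end{cases}\label{bal}\\
\Gamma_{m-1}(N_z)-\Gamma_{m-1}(N_m)&\preceq M_m/\nu_m.\label{bal2}
\end{align}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $A\succ0$ and $B,M\succeq0$ with $MB=0$, and put
$A'=(A^{-1}+M)^{-1}=(I+AM)^{-1}A$. Since $BM=0$ and $(I+AM)B=B$, we have, as in
\cite{wss},
\begin{equation}\label{id}
\big((A+B)^{-1}+M\big)^{-1}=(I+AM)^{-1}(A+B)=A'+B,\qquad
\frac{|A'+B|}{|A'|}=\frac{|A+B|}{|A|}.
\end{equation}
For $k<m$, define $N_k'$ by $\Gamma_{k-1}(N_k')=\Gamma_{k-1}(N_k)+M_k/\mu_k$. Then
$N_k'\preceq N_k$. By \eqref{id}, the formula for $c_k$ holds, and
$\Gamma_k(N_k')=\Gamma_k(N_k)+M_k/\mu_k$. Thus \eqref{kkt1} becomes \eqref{bal}.

By \eqref{kkt2}, $\Gamma_m(N_m)+M_m/\nu_m\succeq\Gamma_m(N_z)$. Apply \eqref{id}
with $A=K_{m-1}+N_m$, $B=B_m$ and $M=M_m/\nu_m$. This gives
$A'+B_m\preceq K_m+N_z$, that is, $A'\preceq K_{m-1}+N_z$. Inverting yields
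\eqref{bal2}.

Next, $N_1'\succ0$ because $K_0=0$. Choose $\epsilon>0$ with
$N_1',N_z\succeq\epsilon I$. If $N_k'\succeq\epsilon I$ and $k\le m-2$, then
\eqref{bal} and \eqref{inc} give $\Gamma_k(N_{k+1}')\preceq\Gamma_k(\epsilon I)$,
so $N_{k+1}'\succeq\epsilon I$. Hence all the $N_k'$ are positive definite.

We now show that $N_{m-1}'\preceq N_z$. This is the only use of admissibility. If
$\nu\ge\mu_{m-1}$, then $\delta_{m-1}=\nu_m-\mu_{m-1}$. Writing
$\Gamma=\Gamma_{m-1}$, we get from \eqref{bal} and \eqref{bal2} that
\[
\mu_{m-1}\big[\Gamma(N_{m-1}')-\Gamma(N_z)\big]
=a_m\Gamma(N_m)+\nu_m\big[\Gamma(N_m)-\Gamma(N_z)\big]+M_m\succeq0.
\]
If $\nu<\mu_{m-1}$, then $\delta_{m-1}=0$, and \eqref{bal} gives
$N_{m-1}'\preceq N_m$. So $(N_{m-1}')^{-1}$ dominates both $Q_{m-1}$ and $Q_m$.
By \eqref{dom}, it dominates $Q_z$.

For $k\le m-2$, rewrite \eqref{bal} as
\[
\mu_k\big[\Gamma_k(N_k')-\Gamma_k(N_{k+1}')\big]
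=\delta_k\big[\Gamma_k(N_{k+1}')-\Gamma_k(N_z)\big]+\gamma_k\Gamma_k(N_{k+1}').
\]
Thus $N_{k+1}'\preceq N_z$ implies $N_k'\preceq N_{k+1}'$, and property 1 follows
by downward induction.

Finally, $|K_k+N|/|K_{k-1}+N|$ is nonincreasing in $N$, so $s_k\ge0$ for $k<m$.
Replacing $K_m$ by $K_{m-1}$ changes $\Psi$ by $-\nu_ms_m$, so $s_m\ge0$ by
maximality.
\end{IEEEproof}

\subsection{Comparing Unordered Noise Covariances}
Let $X^n$ satisfy the covariance constraint, let $U$ be a finite-valued random
variable, and let $K\succeq0$. For $N\succ0$, let $Y_N$ be $X^n$ plus i.i.d.\
$\mathcal N(0,N)$ noise that is independent of $(U,X^n)$. Define
\[
E(N)=\tfrac1nh(Y_N|U)-\tfrac12\log|2\pi e(K+N)|,\qquad \Gamma(N)=(K+N)^{-1}.
\]
We adjoin a largest covariance $\infty$, with $E(\infty)=0$ and
$\Gamma(\infty)=0$.

\begin{lem}\label{path}
For each $(U,K)$ there are symmetric matrices $T[N,N']$, defined for $N\succ0$
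and for $N'\succ0$ or $N'=\infty$, with the following properties.
\begin{enumerate}
\item[(a)] $2E(N')-2E(N)=\ip{T[N,N']}{\Gamma(N')-\Gamma(N)}$.
\item[(b)] $T[N,N']\preceq T[N,N'']$ whenever $N'\preceq N''$.
\item[(c)] Let $T^-$ belong to $(U^-,K^-)$, where $U$ is a function of $U^-$ and
$K^-\preceq K$. If $M\succeq0$ and $M(K-K^-)=0$, then
$\ip{T^-[N,N']}M\le\ip{T[N,N']}M$.
\item[(d)] If $M\succeq0$ and $M(S-K)=0$, then $\ip{T[N,N']}M\le0$.
\end{enumerate}
\end{lem}
\begin{IEEEproof}
Let $\psi_i$ be the gradient of $\log p(Y_N|U)$ with respect to the $i$th output
symbol. Put $J(N)=\frac1n\sum_i\Ex[\psi_i\psi_i^T]$ and $\Sigma(N)=J(N)^{-1}-N$.
The matrix de Bruijn identity \cite{pv} states that the gradient of
$\frac1nh(Y_N|U)$ in $N$ is $\frac12J(N)$. We also use three standard facts,
which are proved in Appendix B:
\begin{equation}\label{fisher}
\Sigma(N)\preceq S;\qquad \Sigma(N)\text{ is nondecreasing in }N;\qquad
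\text{refining $U$ does not increase }\Sigma(N).
\end{equation}
Let $\Theta(N)=(K+N)-(K+N)J(N)(K+N)$. Completing the square gives
\begin{equation}\label{var}
v^T\Theta(N)v=\min_u\big\{u^T\Sigma(N)u+(u-v)^TN(u-v)+(v-2u)^TKv\big\}.
\end{equation}
Hence $\Theta(N)$ is nondecreasing in $N$. Taking $u=v$ shows that
$\Theta(N)\preceq S-K$.

Join $N$ to $N'$ by the path on which $\Gamma$ is linear, and average $\Theta$
along it:
\[
N(s)=\big[(1-s)\Gamma(N)+s\Gamma(N')\big]^{-1}-K,\qquad
T[N,N']=\int_0^1\Theta(N(s))\,ds.
\]
For finite $N'$, the variational formula for the harmonic mean gives
\[
v^TN(s)v=\min_{(1-s)v_0+sv_1=v}\big\{(1-s)v_0^TNv_0+sv_1^TN'v_1
+s(1-s)(v_0-v_1)^TK(v_0-v_1)\big\}.
\]
For $N'=\infty$ we have $N(s)=(N+sK)/(1-s)$. In both cases, $N(s)$ is positive
definite and nondecreasing in $K$. By its definition, it is also nondecreasing
in $N'$.

Put $G=\Gamma(N')-\Gamma(N)$. Then $\dot N(s)=-(K+N(s))G(K+N(s))$, and so
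\[
2\frac{d}{ds}E(N(s))=\ip{J(N(s))-\Gamma(N(s))}{\dot N(s)}=\ip{\Theta(N(s))}{G}.
\]
This proves (a) for finite $N'$. If $N'=\infty$, the integrand lies between
$\Theta(N)$ and $S-K$. Moreover $E(N(s))\to0$ as $s\to1$, because
$\frac1nh(Y_N|U)$ always lies between $\frac12\log|2\pi eN|$ and
$\frac12\log|2\pi e(S+N)|$. So (a) holds in this case too.

Part (b) follows from the monotonicity of $N(s)$ and of $\Theta$. Part (d)
follows from $\Theta\preceq S-K$. For (c), let $v$ be in the range of $M$, so
that $K^-v=Kv$, and mark the quantities belonging to $(U^-,K^-)$ by a minus sign.
We have $N^-(s)\preceq N(s)$, and then $\Sigma^-(N^-(s))\preceq\Sigma(N(s))$ by
\eqref{fisher}. In \eqref{var}, the matrix $K$ appears only through $Kv$. Hence
$v^T\Theta^-(N^-(s))v\le v^T\Theta(N(s))v$. Integrating over $s$ and using the
spectral decomposition of $M$ proves (c).
\end{IEEEproof}

\subsection{Converse Proof}
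\begin{thm}\label{conv}
Consider an SAMBC with $S\succ0$ and admissible weights. Every $(R,L)\in\cC(S)$
satisfies $\sum_k\mu_kR_k-\nu L\le\Psi$, where $\Psi$ is evaluated at the
maximizing chain.
\end{thm}
\begin{IEEEproof}
Take a sequence of codes achieving $(R,L)$. For $0\le k\le m$ let
$U_k=(W_{k+1},\dots,W_m)$, and let $E_k$ and $T_k$ belong to $(U_k,K_k)$. Fano's
inequality, the independence of the messages and $N_k'\preceq N_k$ give
$R_k\le\frac1nI(W_k;Y_{N_k'}|U_k)+o(1)$. The chain rule and $\nu_k\le\nu$ give
$\nu L\ge\frac1n\sum_k\nu_kI(W_k;Z^n|U_k)-o(1)$. For every $N\succ0$,
\[
\tfrac1nI(W_k;Y_N|U_k)=\tfrac12\log\frac{|K_k+N|}{|K_{k-1}+N|}+E_k(N)-E_{k-1}(N).
\]
Using rate preservation and collecting the terms that contain the same $E_k$, we
obtain
\begin{equation}\label{sum}
\sum_k\mu_kR_k-\nu L\le\sum_{k=1}^m(\mu_kc_k-\nu_ke_k)+a_mE_m(N_m)
+\sum_{k=0}^m\Omega_k+o(1),
\end{equation}
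where
\begin{align*}
\Omega_0&=\nu_1E_0(N_z)-\mu_1E_0(N_1'),\\
\Omega_k&=\mu_kE_k(N_k')+\delta_kE_k(N_z)-\mu_{k+1}E_k(N_{k+1}')\qquad(1\le k<m),\\
\Omega_m&=\nu_m\big[E_m(N_m)-E_m(N_z)\big].
\end{align*}
The maximum entropy bound gives $E_m(N_m)\le c_{m+1}$. By \eqref{Psi}, it
remains to show that $\sum_k\Omega_k\le0$.

Since $K_0=0$, we have $E_0(N)=\frac1nI(X^n;Y_N|W)$, which is nonnegative and
nonincreasing in $N$. As $N_1'\preceq N_z$ and $\nu_1\le\mu_1$, it follows that
$\Omega_0\le0$.

Fix $1\le k<m$, and abbreviate
\[
T=T_k[N_{k+1}',N_k'],\qquad T^z=T_k[N_{k+1}',N_z],\qquad
T^\infty=T_k[N_{k+1}',\infty],\qquad A=\Gamma_k(N_{k+1}').
\]
Because $N_k'\preceq N_z$, Lemma~\ref{path}(b) gives
$T\preceq T^z\preceq T^\infty$. By \eqref{inc} and Lemma~\ref{path}(a),
\begin{align*}
2\Omega_k&=\mu_k\ip{T}{\Gamma_k(N_k')-A}+\delta_k\ip{T^z}{\Gamma_k(N_z)-A}
-\gamma_k\ip{T^\infty}{A}\\
&\le\ip{T}{\mu_k\Gamma_k(N_k')+\delta_k\Gamma_k(N_z)-\mu_{k+1}A}
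+\delta_k\ip{T^z-T}{\Gamma_k(N_z)-A}.
\end{align*}
If $k\le m-2$, the first term vanishes by \eqref{bal}. The second is nonpositive
because $N_{k+1}'\preceq N_z$. Hence $\Omega_k\le0$. If $k=m-1$, then
\eqref{bal}, \eqref{bal2} and $\delta_{m-1}\le\nu_m$ give
\[
2\Omega_{m-1}\le\ip T{M_m}+\frac{\delta_{m-1}}{\nu_m}\ip{T^z-T}{M_m}
\le\ip{T_{m-1}[N_m,N_z]}{M_m}.
\]
Finally, \eqref{kkt2} and parts (a), (d) and (c) of Lemma~\ref{path} give
\[
2\Omega_m=\ip{T_m[N_m,N_z]}{M_{m+1}-M_m}\le-\ip{T_{m-1}[N_m,N_z]}{M_m}.
\]
Thus $\Omega_{m-1}+\Omega_m\le0$, which completes the proof.
\end{IEEEproof}

\section{The Capacity-Equivocation Region of the SGMBC}
We first remove the alignment assumption. The next theorem identifies, for every
channel and every $m$, all supporting hyperplanes with $\nu\ge\mu_{m-1}$. The
secrecy capacity region corresponds to $\nu\ge\mu_m$.

\begin{thm}\label{hyper}
Consider an SGMBC with $S\succeq0$ and admissible weights. There is a chain, with
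$\pi$ the identity and all $s_k\ge0$, such that $\sum_k\mu_kR_k-\nu L$ is
maximized over $\cC(S)$ at the point of $\cR(S)$ given by
\begin{equation}\label{star}
R_k^*=\begin{cases}s_k,&\mu_k<\nu,\\ \bar c_k,&\mu_k\ge\nu,\end{cases}
\qquad L^*=\sum_{k=1}^m(R_k^*-s_k).
\end{equation}
\end{thm}
\begin{IEEEproof}
Give every terminal, including the eavesdropper, an additional observation
$\sqrt\epsilon\,x+\tilde n$ with independent noise
$\tilde n\sim\mathcal N(0,I)$. After passing to sufficient statistics, this is an
SAMBC with noise covariances $(Q_k+\epsilon I)^{-1}$. Condition \eqref{dom} is
unaffected, so the weights remain admissible. A code for the original channel is
still reliable, and its leakage rate grows by at most
$\frac12\log|I+\epsilon S|$.

Apply Theorems~\ref{enh} and \ref{conv} with the constraint $S+\epsilon I$, and
let $\epsilon\to0$ along a sequence on which the maximizing chains converge. The
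limiting chain satisfies $K_m\preceq S$ and $s_k\ge0$, and its value $\Psi$
bounds $\sum_k\mu_kR_k-\nu L$ on $\cC(S)$. Since $0\le s_k\le\bar c_k$, the point
\eqref{star} satisfies \eqref{R}. Its weighted sum is
$\sum_k(a_k\bar c_k+\nu_ks_k)=\Psi$.
\end{IEEEproof}

We can now prove the main result.

\begin{thm}\label{main}
Consider an SGMBC with covariance constraint $S\succeq0$.
\begin{enumerate}
\item Let $m=2$, with arbitrary channel matrices, and let $0\le L\le L_0$. Then
$(R_1,R_2,L)\in\cC(S)$ if and only if $(R_1,R_2,L)\in\cR(S)$.
\item Let $m$ be arbitrary. If the eavesdropper is pairwise dominated, then
$\cC(S)=\cR(S)$.
\item Conversely, suppose that $Q_1,\dots,Q_m$ are nonzero and distinct, and that
$\cC(S)=\cR(S)$ for every $S$. Then the eavesdropper is pairwise dominated.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Achievability is Theorem~\ref{ach}. Suppose that $(R,L)\in\cC(S)$ lies outside
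$\cR(S)$. The set $\cR(S)$ is closed and convex, and it is preserved by lowering
rates and by raising $L$. Hence there are nonnegative weights with
\begin{equation}\label{sep}
\sum_k\mu_kR_k-\nu L>\sup_{(R',L')\in\cR(S)}\Big[\sum_k\mu_kR_k'-\nu L'\Big].
\end{equation}
The rates in $\cR(S)$ are bounded, so we may increase the weights slightly and
assume that they are positive. Relabel the receivers so that
$\mu_1\le\dots\le\mu_m$. If the weights are admissible, then \eqref{sep}
contradicts Theorem~\ref{hyper}. This proves part 2, and also part 1 when
$\nu\ge\mu_1$.

Now let $m=2$, $L\le L_0$ and $\nu<\mu_1$. Apply Theorem~\ref{hyper} with $\mu_1$
in place of $\nu$. The point \eqref{star} then has $R_k^*=\bar c_k$ for both
receivers, so
\[
L^*=e_1+e_2+c_3=g_2(S)-\big[g_2(K_2)-g_z(K_2)\big]\ge L_0\ge L.
\]
Add $(\mu_1-\nu)L\le(\mu_1-\nu)L^*$ to
$\sum_k\mu_kR_k-\mu_1L\le\sum_k\mu_kR_k^*-\mu_1L^*$. The result contradicts
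\eqref{sep}, and part 1 follows.

For part 3, suppose that \eqref{dom} fails for $i,j,v$. After perturbing $v$ and
possibly exchanging $i$ and $j$, we have $0<v^TQ_jv<v^TQ_iv<v^TQ_zv$. With
$S=vv^T$ the channel is scalar. Superposition coding achieves a pair $(R_i,R_j)$
with $R_i/g_i(S)+R_j/g_j(S)>1$. Setting the other rates to zero, we obtain a
point of $\cC(S)$ with $L=R_i+R_j$.

On the other hand, a nonzero protected layer of receiver $i$ or $j$ has $s_k<0$.
Every tuple \eqref{R} therefore has $L\ge R_i+R_j$, and equality forces both of
these layers to vanish. In that case $R_i=0$ or $R_j=0$, as there is only one
open layer. Since $\cR(S)$ is the convex hull of a compact set plus the positive
$L$-axis, its face $L=R_i+R_j$ consists of convex combinations of such tuples.
These satisfy $R_i/g_i(S)+R_j/g_j(S)\le1$, so $\cC(S)\ne\cR(S)$.
\end{IEEEproof}

\begin{rem}
When $L=0$, inequality \eqref{sep} persists as $\nu$ increases. The proof thus
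also recovers the secrecy capacity region of \cite{bmk,eu-secrecy} for every $m$
and every channel.
\end{rem}

\begin{rem}
Let $x\sim\mathcal N(0,S)$, with independent noises. Since
$g_k(K)-g_z(K)\le I(x;y_k|z)$ for $0\preceq K\preceq S$, we have
$L_0\ge\min_kI(y_k;z)$. Hence $L_0>0$ unless $H_kSH_z^T=0$ for some $k$. For
$L\ge g_z(S)$ the leakage constraint is void, and the region is that of
\cite{wss}. So for two receivers, only the interval $L_0<L<g_z(S)$ can remain
undetermined. If all gain matrices have full column rank, then $g_k-g_z$ is
bounded, and the length of this interval stays bounded as the power grows.
\end{rem}

\section{Single-Antenna Receivers and the Limit of Gaussian Layering}
The failure in part 3 of Theorem~\ref{main} is repaired by a second open layer.
It is therefore natural to ask whether $\cC(S)=\cG(S)$ always holds, since
$\cG(S)$ allows any number of layers, any assignment of owners, and artificial
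noise. To see that it does not, take $t=m=2$, $S=PI$ and
\begin{equation}\label{ex}
y_1=x_1+n_1,\qquad y_2=x_2+n_2,\qquad z=x_1+x_2+n_z,
\end{equation}
where $n_1,n_2$ have variance $1$ and $n_z$ has variance $\sigma^2$. Let
$C=\frac12\log(1+P)$.

\begin{lem}\label{lattice}
For every $\sigma^2>0$, the point $(C,C,C+\frac12\log2)$ belongs to $\cC(S)$.
\end{lem}
\begin{IEEEproof}
Fix $P'<P$ and $0<R<\frac12\log(1+P')$. Erez and Zamir \cite{ez} construct nested
lattices $\Lambda_c\subset\Lambda_f\subset\mathbb{R}^n$ of index $e^{nR+o(n)}$
with the following properties. The Voronoi cell $\mathcal V$ of $\Lambda_c$ has
volume $(2\pi eP')^{n/2}e^{o(n)}$, and lies in a centered ball of squared radius
$nP'(1+o(1))$. If a dither $d$ is uniform on $\mathcal V$ and known to the
decoder, then $w\in\Lambda_f/\Lambda_c$ can be decoded from
$(w+d)\bmod\Lambda_c$ in unit Gaussian noise, with vanishing error probability.

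Use this code on both antennas with independent dithers. The input blocks
$X_1,X_2$ are independent and uniform on $\mathcal V$. Put $V=X_1+X_2$ and
$\bar V=V\bmod\Lambda_c$. Given the dithers, $\bar V$ takes $e^{nR+o(n)}$ values.
Unconditionally, $\bar V$ is uniform on $\mathcal V$, and
$\Ex\|V\|^2\le2nP'(1+o(1))$. Hence
$H(V|\bar V)=h(V)-h(\bar V)\le\frac n2\log2+o(n)$, and
\[
I(W;Z^n|d_1,d_2)\le H(V|d_1,d_2)\le nR+\tfrac n2\log2+o(n).
\]
The uniform density on $\mathcal V$ is at most $e^{o(n)}$ times that on the ball,
so $X_1^TX_2/n\to0$ in mean. By Markov's inequality, the dithers can be fixed so
that reliability, the leakage bound and the covariance constraint all hold. Now
let $P'\to P$ and $R\to C$.
\end{IEEEproof}

\begin{thm}\label{fail}
Consider the channel \eqref{ex}.
\begin{enumerate}
\item If $\sigma^2\le2/(2+P)$, then $(C,C,L)\in\cG(S)$ implies $L\ge2C$. In
particular, $\cG(S)\ne\cC(S)$ when $P>1$.
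\item Choose $P$ so that $C=16$, and let $\delta>0$. For all sufficiently small
$\sigma^2$, there is a point of $\cC(S)\setminus\cG(S)$ with $L\le L_0+\delta$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Consider a tuple \eqref{G}, and regard idle layers as having no owner. Then
\begin{equation}\label{eqv}
R_1+R_2-L\le\sum_{j\le p\text{ active}}s_j.
\end{equation}
Below, the constants in $O(\cdot)$ depend only on $P$ and $\sigma^2$.

Since $\Delta_jg_k\ge(B_j)_{kk}/(2+2P)$ and $\sum_j\Delta_jg_k\le C$, the entries
$(B_j)_{kk}$ of the layers not owned by receiver $k$ sum to $O(C-R_k)$. To
\emph{round for receiver $k$} means to set the $k$th row and column of each such
$B_j$ to zero. By the Cauchy--Schwarz inequality, the norms of these changes sum
to $O(\sqrt{C-R_k})$. For $\phi\in\{g_1,g_2,g_z\}$, we have
$\Delta_j\phi=\int_0^1\ip{\nabla\phi(K_{j-1}+sB_j)}{B_j}\,ds$, where $\nabla\phi$
is bounded and Lipschitz, and $\sum_j\operatorname{tr}B_j\le2P$. So rounding
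changes the numbers $\Delta_j\phi$ by $O(\sqrt{C-R_k})$ in total, whatever the
number of layers.

\emph{Part 1}: Round for both receivers. The idle layers vanish, and each
remaining layer uses only the antenna of its owner. Thus
$K_p=\operatorname{diag}(a,b)$ with $a,b\le P$, and the right side of \eqref{eqv}
becomes
\[
\frac12\log\frac{(1+a)(1+b)}{1+(a+b)/\sigma^2}.
\]
This is nonpositive, because $ab\le P(a+b)/2$. Hence
$R_1+R_2-L\le\kappa\sqrt{2C-R_1-R_2}$ for a constant $\kappa$. This inequality
defines a closed convex set, so it holds on $\cG(S)$. The claim follows, using
Lemma~\ref{lattice} for its last sentence.

\emph{Part 2}: Let $\sigma^2\le\frac12$ and $\rho=1-\sigma^2/2\ge\frac34$. Give
$(n_1,n_2)$ the covariance
$N_*=\left[\begin{smallmatrix}1&-\rho\\-\rho&1\end{smallmatrix}\right]$, so that
$y_1+y_2$ is a copy of the eavesdropper's channel. For $x\sim\mathcal N(0,K)$ put
\[
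g_*(K)=\frac12\log\frac{|K+N_*|}{|N_*|},\qquad
f(K)=g_*(K)-g_z(K)=\frac12\log\frac{\operatorname{Var}(y_1-y_2\,|\,y_1+y_2)}{2+2\rho}.
\]
The functions $f$, $g_*-g_1$ and $g_*-g_2$ vanish at $0$. They are nondecreasing
in $K$, since conditional variances are. Also
$f(S)=\frac12\log(1+\frac{P}{1+\rho})$. With $\lambda=1/(16(1+P))$, we claim that
\begin{equation}\label{claim}
(R_1,C,L)\in\cG(S)\quad\Longrightarrow\quad R_1+C-L\le f(S)-\lambda R_1.
\end{equation}

Take any layered scheme and round for receiver 2. Let $\ell_k$ be the sum of
$\Delta_j(g_*-g_k)$ over the protected layers of receiver $k$. Then
\begin{equation}\label{loss}
\sum_{j\le p\text{ active}}s_j\le f(K_p)-\ell_1-\ell_2.
\end{equation}
Move $K$ along the polygonal path through $K_0,\dots,K_p$, and write
\[
K+N_*=\begin{bmatrix}\alpha&\beta u\\ \beta u&u\end{bmatrix},\qquad
w=\alpha-\beta^2u.
\]
Here $\alpha$ and $u$ are nondecreasing with values in $[1,1+P]$, and
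$0<w\le\alpha$. Initially $\beta=-\rho$, and $\beta$ and $u$ change only in the
layers of receiver 2. Let $t_0$ be the first time at which $\beta=-\frac12$, if
there is one.

In a layer of receiver 1, we have $dg_1=d\alpha/(2\alpha)$ and
$dg_*=d\alpha/(2w)$. Before $t_0$, or throughout if there is no such time, it
follows that
\[
d(g_*-g_1)=\frac{\beta^2u}{w}\,dg_1\ge\frac{dg_1}{4(1+P)}.
\]
So this part of the path contributes at most $\ell_1/\lambda$ to the rates $c_j$
of receiver 1.

Suppose that $t_0$ exists. In a layer of receiver 2 with increment $B$,
\[
\dot u=B_{22},\qquad u\dot\beta=B_{12}-\beta B_{22},\qquad
\dot w=B_{11}-2\beta B_{12}+\beta^2B_{22},
\]
so $(u\dot\beta)^2\le\dot w\dot u$ because $B\succeq0$. Integrating over the
layers of receiver 2 up to $t_0$ gives
\[
\frac1{16}\le\Big(\int|\dot\beta|\Big)^2\le\int\dot w\int\frac{\dot u}{u^2}
\le\int\dot w,\qquad\text{and hence}\qquad
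\ell_2\ge\int\frac{\dot w}{2w}\ge\frac1{32\,\alpha(t_0)}.
\]
After $t_0$, the function $g_1$ grows by at most
$\frac12\log\frac{1+P}{\alpha(t_0)}\le\frac{1+P}{2\alpha(t_0)}\le\ell_2/\lambda$.
In all cases, therefore,
\begin{equation}\label{prot}
\lambda\sum_{j\le p,\;o(j)=1}c_j\le\ell_1+\ell_2.
\end{equation}

Let $\tau$ be the total power in the open layers of receiver 1. Their rates $c_j$
sum to at most $\tau/2$. For $v=(1,-1)^T$, we have
$v^TK_pv\le2P-\tau+O(\sqrt{C-R_2})$. By the concavity of the logarithm,
\begin{equation}\label{open}
f(K_p)\le\frac12\log\Big(1+\frac{v^TK_pv}{2+2\rho}\Big)
\le f(S)-\frac{\tau}{8(1+P)}+O(\sqrt{C-R_2}).
\end{equation}
Combining \eqref{eqv} with \eqref{loss}--\eqref{open} and undoing the rounding,
we get $R_1+R_2-L+\lambda R_1\le f(S)+\kappa\sqrt{C-R_2}$ for a constant
$\kappa$. This again passes to the closed convex hull, which proves
\eqref{claim}.

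Now put $F=\frac12\log(1+P/2)$. The chain $K_1=0$, $K_2=\frac P2vv^T$ in
\eqref{R} shows that $(0,C,C-F)$ is in $\cC(S)$. The point of
Lemma~\ref{lattice} has equivocation $\frac12\log\frac{1+P}2\ge F-8\lambda$. Use
the lattice code for a fraction $\theta=\min\{1,\delta/17\}$ of the time. Since
$C=16$, this achieves
\[
R_1=16\theta,\qquad R_2=C,\qquad L=16\theta+C-F+8\lambda\theta.
\]
As $\sigma^2\to0$, we have $f(S)\to F$. Once $f(S)-F<8\lambda\theta$, this point
violates \eqref{claim}. Finally, $g_k(K)-g_z(K)\le f(K)\le f(S)$ for
$0\preceq K\preceq S$, so $L_0\ge C-f(S)$. Therefore
$L-L_0\le16\theta+16\lambda\theta\le\delta$.
\end{IEEEproof}

\section{Conclusion}
We extended the secrecy capacity region of the Gaussian MIMO broadcast channel to
positive leakage rates. SDPC with one open layer is optimal for every
two-receiver channel up to the threshold $L_0$. It is optimal at all leakage
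rates, for any number of receivers, when the eavesdropper is pairwise dominated.
Arbitrarily close above $L_0$, lattice codes can outperform every layered
Gaussian scheme. When the eavesdropper is not pairwise dominated, the
two-receiver region for $L_0<L<g_z(S)$ remains open, and for more receivers we
have determined only the supporting hyperplanes of Theorem~\ref{hyper}.

\appendices
\section{Equivocation Calculation}
We complete the proof of Theorem~\ref{ach}. All information quantities are
conditioned on the random codebook, and $n$ is large. Let $V_j$ be the chosen
codeword of layer $j$, and let $D=(D_1,\dots,D_p)$. The open codewords $V_{>p}$
are determined by the data in the open layers. Hence
\[
I(W,D;Z^n)\le H(V_{>p})+I(V_{\le p};Z^n|V_{>p})
\le n\sum_{j>p}r_j+n\sum_{j\le p}e_j+n\epsilon.
\]
For the last step, memorylessness bounds the conditional mutual information by
$nI(v_{\le p};z|v_{>p})$, evaluated at the time-averaged law of the chosen
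symbols. That law is close to the design law by joint typicality, and we then
use \eqref{dpc}.

Fix $j\le p$. The pair $(W,D_{>j})$ determines $V_{>j}$. List the values $d$ for
which some $v_j^n(w,d,l)$, with the true $w$, is jointly typical with
$(V_{>j},Z^n)$. The list contains $D_j$ with probability tending to one.
Codewords with $d\ne D_j$ are independent of $(V_{>j},Z^n)$, and
$I(v_j;z,v_{>j})=b_j+e_j$. So the expected number of wrong entries is at most
\[
e^{n(d_j+b_j+\epsilon)}\,e^{-n(b_j+e_j-\epsilon)}\le e^{2n\epsilon}.
\]
Fano's inequality for lists and Jensen's inequality give
$H(D_j|W,D_{>j},Z^n)\le3n\epsilon$. Consequently
\[
\tfrac1nI(W;Z^n)=\tfrac1n\big[I(W,D;Z^n)-H(D)+H(D|W,Z^n)\big]
\le\sum_{j>p}r_j+\sum_{j\le p}(e_j-d_j)+(3p+2)\epsilon.
\]
Here $e_j-d_j$ equals $[r_j+3\epsilon-s_j]^+$ in an active layer and $0$ in an
idle one. By Markov's inequality, the leakage rate of the random codebook is
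within a further $\epsilon$ of this bound with probability bounded away from
zero. Its encoding and decoding error probabilities tend to zero in probability.
Some sequence of codebooks therefore meets all the requirements, and letting
$\epsilon\to0$ gives \eqref{G}.

\section{Fisher Information Calculation}
We prove \eqref{fisher}. Let $n(i)$ be the $i$th noise symbol in $Y_N$.
Differentiating the Gaussian kernel gives $\psi_i=-N^{-1}\Ex[n(i)|Y_N,U]$. Hence
\[
J(N)=N^{-1}-N^{-1}\mathcal EN^{-1},\qquad
\mathcal E=\frac1n\sum_i\Ex\operatorname{Cov}(x(i)|Y_N,U).
\]
Estimating $x(i)$ by $S(S+N)^{-1}(x(i)+n(i))$ shows that
$\mathcal E\preceq N-N(S+N)^{-1}N$. Thus $J(N)\succeq(S+N)^{-1}\succ0$, which is
the first fact. Refining $U$ does not increase $\mathcal E$, which gives the
third.

For the second, let $G\succ0$, and obtain $Y_{N+G}$ from $Y_N$ by adding
independent noises $\zeta_i\sim\mathcal N(0,G)$. Differentiating either factor of
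the convolution shows that the new score is
\[
\psi_i'=\Ex[\psi_i|Y_{N+G},U]=-G^{-1}\Ex[\zeta_i|Y_{N+G},U].
\]
With $J=J(N)$ and $A=J^{-1}+G$, it follows that
$A\psi_i'=\Ex[J^{-1}\psi_i-\zeta_i|Y_{N+G},U]$. Since $\psi_i$ and $\zeta_i$ are
independent, Jensen's inequality and averaging over $i$ give
$AJ(N+G)A\preceq A$. This says that $\Sigma(N+G)\succeq\Sigma(N)$. The case of
singular $G\succeq0$ follows by continuity.

\end{document}
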